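\documentclass[11pt]{article}

\usepackage{times,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]

\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ind}[1]{{\sc Induced $#1$-Subdivision}}
\newenvironment{subproof}{\par\noindent {\it Subproof}.\ }{\hfill$\lozenge$\par\vspace{11pt}}

\title{A dichotomy for finding an induced subdivision of a digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a fixed digraph $F$, we study the problem of deciding whether a given digraph has an induced subdigraph which is a subdivision of $F$. Bang-Jensen, Havet and Trotignon conjectured in 2012 that this problem is NP-complete unless $F$ is the disjoint union of spiders and at most one directed $2$-cycle. We prove this conjecture. It follows from a second dichotomy, which determines the complexity of the problem on oriented graphs for every $F$ containing a directed cycle. We also show that the problem on oriented graphs is NP-complete for every oriented cycle with at least ten blocks, and even for some oriented paths.
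\end{abstract}

\section{Introduction}

Our digraphs are finite and have neither loops nor parallel arcs, but they may have directed cycles of length $2$. Those with no such cycle are the {\it oriented graphs}.

An {\it $F$-subdivision} arises from a digraph $F$ when its arcs are replaced by internally disjoint directed paths with the same ends and direction. An {\it induced $F$-subdivision} in $D$ is an induced subdigraph of $D$ which is an $F$-subdivision. Every fixed $F$ gives a decision problem.

\medskip

\noindent \ind{F}\\
\underline{Input}: A digraph $D$.\\
\underline{Question}: Is there an induced $F$-subdivision in $D$?

\medskip

We call $F$ {\it tractable} if this problem can be solved in polynomial time, and {\it intractable} if it is NP-complete. We call $F$ {\it strongly intractable} if the problem is NP-complete already when $D$ is required to be an oriented graph.

For the analogous problem in undirected graphs, no classification is known. For instance, induced subdivisions of $K_{2,3}$ can be detected in polynomial time~\cite{CS}, while the problem is NP-complete for $K_5$~\cite{LLMT} and for a certain subcubic graph~\cite{ABPT}.

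The directed problem was introduced by Bang-Jensen, Havet and Trotignon~\cite{BHT}. A {\it node} is a vertex whose indegree or outdegree is at least $2$. A {\it spider} is an orientation of a tree with at most one node, and a {\it spider forest} is a disjoint union of spiders, possibly empty. Bang-Jensen et al.\ observed that a spider forest is tractable, and remains so if the directed $2$-cycle $\vec C_2$ is added as a new component. They proposed that there are no other tractable cases.

\begin{conjecture}[Bang-Jensen et al.~{\cite[Conjecture 14]{BHT}}]\label{conj}
A digraph is intractable unless it is the disjoint union of a spider forest and at most one $\vec C_2$.
\end{conjecture}

They proved this when $F$ is an oriented graph. Their reduction uses gadgets full of $2$-cycles, which a subdivision of an oriented graph has to avoid, so it does not apply once $F$ has a $2$-cycle itself. Among digraphs with $2$-cycles, they settled the disjoint union of two directed cycles and two digraphs of order $3$, the lollipop and the cone. We are not aware of later progress. Our main result is that the conjecture holds.

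\begin{theorem}\label{thm:main}
Let $F$ be a digraph. If $F$ is the disjoint union of a spider forest and at most one $\vec C_2$, then \ind{F} is polynomial-time solvable. Otherwise it is NP-complete.
\end{theorem}

For all the cases that were open, we prove NP-completeness without using any $2$-cycle in the input. In fact we obtain a dichotomy for oriented inputs whenever $F$ is not acyclic.

\begin{theorem}\label{thm:cyclic}
Let $F$ be a digraph containing a directed cycle. If $F$ is the disjoint union of a spider forest and one directed cycle of length $2$ or $3$, then \ind{F} is polynomial-time solvable on oriented graphs. Otherwise $F$ is strongly intractable.
\end{theorem}

Several cases of Theorem~\ref{thm:cyclic} appear in~\cite{BHT}. They are the polynomial case, the union of two directed cycles, the strong tournament of order $4$, and the oriented graphs having a vertex of degree $2$ on an induced directed cycle of length at least $4$.

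For acyclic $F$ and oriented inputs, there are further polynomial cases. Bang-Jensen et al.~\cite{BHT} gave algorithms for the transitive triangle, for the oriented paths with three blocks of which the last has length one, and for an antidirected path with four blocks. To our knowledge, no oriented path, and no oriented cycle other than a directed one, was known to be strongly intractable. We show that most of them are.

A {\it claw centre} is a vertex with three pairwise non-adjacent neighbours. A {\it deep turn} of an oriented path is the common end of two consecutive blocks, both of length at least $2$.

\begin{theorem}\label{thm:acyclic}
A digraph is strongly intractable if it has a component $K$ such that one of the following holds.
\begin{itemize}
\item[(i)] $K$ has two claw centres, or a claw centre on a cycle of its underlying graph.
\item[(ii)] $K$ is an oriented cycle with at least $10$ blocks.
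\item[(iii)] $K$ is an oriented path with at least $17$ deep turns.
\end{itemize}
\end{theorem}

We have not optimized the two constants. Theorem~\ref{thm:acyclic} does not complete the classification of acyclic digraphs for oriented inputs. For example, it says nothing about long antidirected paths.

\medskip

All our reductions are from {\sc $3$-Sat}. The usual difficulty, when a gadget is substituted for an arc of $F$, is that parts of the gadget may play the role of other parts of $F$. In Section~\ref{sec:tools}, we avoid this by substituting a long series of gadgets for {\it every} arc. If the formula is unsatisfiable, then no induced $F$-subdivision can get through such a series. It is then enough to find one feature of $F$ that cannot occur inside a single gadget.

In Section~\ref{sec:cyclic}, we show that two gadgets suffice for all connected digraphs with a directed cycle, except the two shortest cycles. A separate reduction deals with these cycles. In Section~\ref{sec:acyclic}, we treat the digraphs of Theorem~\ref{thm:acyclic}. For paths and cycles we use a directed variant of a construction of Bonnet and Chang~\cite{BC}. The three theorems are deduced in Section~\ref{sec:classify}.

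\section{Definitions and notations}

Two vertices of a digraph $D$ are {\it adjacent} if some arc joins them. This relation defines the simple {\it underlying graph} $UG(D)$. Components, bridges, cliques and neighbours are those of $UG(D)$. A {\it source} has no inneighbour and a {\it sink} has no outneighbour. A {\it dipath} is a directed path, and $\vec C_k$ is the directed cycle of length $k$. A connected digraph with no node is a dipath or a directed cycle.

An {\it oriented path} or {\it oriented cycle} is an orientation of a path or a cycle. Its {\it turns} are its nodes, and its {\it blocks} are its maximal directed subpaths. An oriented cycle which is not directed has as many turns as blocks.

Let $S$ be an $F$-subdivision. Its {\it original} vertices are those coming from $F$. We use the following immediate facts without further mention.
\begin{itemize}
\item $S$ and $F$ have the same number of nodes, and $S$ is a spider forest if and only if $F$ is.
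\item Every induced subdigraph of $F$ is subdivided into an induced subdigraph of $S$. Components become components, and strong components become strong components.
\item A claw centre of $F$ is a claw centre of $S$. If $F$ is an oriented path, then a deep turn of $F$ is a deep turn of $S$.
\end{itemize}

\ind{F} is clearly in NP, so we only prove NP-hardness. Its complexity does not change if $F$ is replaced by its {\it converse}, in which all arcs are reversed. Throughout, $\varphi$ is an instance of {\sc $3$-Sat} with variables $x_1,\dots,x_n$, where $n\geq 3$, and clauses $c_1,\dots,c_m$, each with three distinct literals. All digraphs built from $\varphi$ can be computed in polynomial time.

\section{Known results and tools}\label{sec:tools}

We need the following results. They are Propositions 1 and 4, Proposition 5, Corollary 13 and Proposition 6 in the arXiv version of~\cite{BHT}.

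\begin{theorem}[Bang-Jensen et al.~\cite{BHT}]\label{thm:BHT}
\mbox{}
\begin{itemize}
\item[(i)] The disjoint union of a spider forest and at most one $\vec C_2$ is tractable.
\item[(ii)] If $F$ is the disjoint union of a spider forest and one $\vec C_3$, then \ind{F} is polynomial-time solvable on oriented graphs.
\item[(iii)] An oriented graph which is not a spider forest is intractable.
\item[(iv)] A digraph with a strongly intractable component is strongly intractable.
\end{itemize}
\end{theorem}

\subsection{Replacing all arcs by wires}

A {\it wire} is an oriented graph $W$ with a distinguished source $s$ and a distinguished sink $t\neq s$. It is {\it open} if it has an induced $(s,t)$-dipath, and {\it blocked} otherwise.

Let $F$ be a digraph and set $N=|V(F)|+1$. The oriented graph $F\langle W\rangle$ is obtained by doing the following for every arc $uv$ of $F$. Delete $uv$, take $N$ new copies of $W$, with sources $s_1,\dots,s_N$ and sinks $t_1,\dots,t_N$, and add the arcs
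\[
us_1,\quad t_1s_2,\quad \dots,\quad t_{N-1}s_N,\quad t_Nv.
\]
These arcs are the {\it links} of $uv$. The vertices of $F$ are the {\it hubs} of $F\langle W\rangle$. Note that the original vertices of an $F$-subdivision in $F\langle W\rangle$ need not be hubs.

\begin{lemma}\label{lem:wire}
Let $F$ be a digraph and $W$ a wire. If $W$ is open, then $F\langle W\rangle$ has an induced $F$-subdivision. If $W$ is blocked, then every induced $F$-subdivision $S$ in $F\langle W\rangle$ has the following properties.
\begin{itemize}
\item[(i)] Each component of $S$ contains at most one hub.
\item[(ii)] Each link in $S$ is a bridge of $S$.
\item[(iii)] Each strong component of $S$ with at least two vertices lies in one copy of $W$.
\end{itemize}
\end{lemma}

\begin{proof}
If $W$ is open, then the hubs and one induced $(s,t)$-dipath from each copy induce an $F$-subdivision.

Suppose that $W$ is blocked. Say that a copy $W'$ of $W$ is {\it crossed} if its source and its sink lie in the same component of $S\cap W'$. That component has a node, since otherwise it would be an induced dipath from the source to the sink. This node is also a node of $S$. As $S$ has fewer than $N$ nodes, every arc of $F$ has a copy which is not crossed.

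Each copy is joined to the rest of $F\langle W\rangle$ by exactly two links, one at its source and one at its sink. Consider a cycle of $UG(S)$, or a path of $UG(S)$ between two hubs. If it used a link of $uv$, then it would use all links of $uv$ and cross all copies of $uv$. So it uses no link. This proves (i) and (ii). Since $S$ is an oriented graph, no bridge lies on a directed cycle, and (iii) follows.
\end{proof}

\subsection{Building wires from a formula}

Our wires are chains of variable and clause gadgets, as in the reduction of Bienstock~\cite{Bie} and its directed version in~\cite{BHT}. The idea of joining two gadgets by arcs that no induced dipath can use is also from~\cite{BHT}, where these arcs lie in a single directed triangle. We need other ways of joining gadgets, so we leave this part as a parameter.

A {\it tie} is an oriented graph $T$ made of two disjoint dipaths $U$ and $V$ and a non-empty set of {\it cross arcs} between them.

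We first define an acyclic digraph, the {\it backbone}. Take vertices $p_0,\dots,p_{n+m}$, and set $s=p_0$ and $t=p_{n+m}$. Add pairwise disjoint dipaths with at least two vertices each, called {\it routes}, grouped into {\it stages}.
\begin{itemize}
\item For $1\leq j\leq n$, stage $j$ has two routes $R(x_j)$ and $R(\bar x_j)$.
\item For $1\leq i\leq m$, stage $n+i$ has a route $R(c_i,\ell)$ for each literal $\ell$ of $c_i$.
\end{itemize}
For each route of stage $k$, add an arc from $p_{k-1}$ to its first vertex and an arc from its last vertex to $p_k$. In each stage, put a transitive tournament on the first vertices of the routes, and another on their last vertices.

The wire $W(\varphi,T)$ is obtained from the backbone as follows. For each clause $c$ and each literal $\ell$ of $c$, select a copy of $U$ on $R(\bar\ell)$ and a copy of $V$ on $R(c,\ell)$, and add the cross arcs of $T$ between them. We take the routes long enough that the selected subpaths can be chosen pairwise disjoint, each being preceded and followed on its route by an unselected vertex. The resulting copies of $T$ are the {\it ties of the wire}.

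\begin{lemma}\label{lem:sat}
Suppose that no induced $(s,t)$-dipath of $W(\varphi,T)$ uses a cross arc. Then $W(\varphi,T)$ is open if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Given a satisfying assignment, take the vertices $p_k$, the route $R(\ell)$ for each true literal $\ell$, and for each clause $c$ one route $R(c,\ell)$ with $\ell$ true. No cross arc has both ends in this set, so it induces an $(s,t)$-dipath.

Conversely, let $P$ be an induced $(s,t)$-dipath. It lies in the backbone, so it contains every $p_k$. It uses no arc of the tournaments, because such an arc is in a triangle with some $p_k$. Hence $P$ contains exactly one route of each stage. Declare $\ell$ true if $R(\ell)\subseteq P$. If $R(c,\ell)\subseteq P$, then $R(\bar\ell)\not\subseteq P$, since a cross arc joins these two routes. So $\ell$ is true, and every clause is satisfied.
\end{proof}

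\section{Digraphs with a directed cycle}\label{sec:cyclic}

\subsection{Two ties}

The tie $T_1$ has $U=u_1u_2$, $V=v_1v_2$, and the cross arcs
\[
u_1v_1,\quad u_2v_1,\quad u_2v_2,\quad v_2u_1.
\]
It is the strong tournament of order $4$. Its directed triangles are $u_1u_2v_2u_1$ and $u_1v_1v_2u_1$.

\begin{lemma}\label{lem:W1}
The wire $W_1=W(\varphi,T_1)$ has the following properties.
\begin{itemize}
\item[(i)] It is open if and only if $\varphi$ is satisfiable.
\item[(ii)] Each of its strong induced subdigraphs with at least two vertices either contains a whole tie, or is a directed triangle inside a tie.
\item[(iii)] For every digraph $F$, each claw centre of $F\langle W_1\rangle$ is a hub.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that an induced $(s,t)$-dipath $P$ uses a cross arc $xy$. The tie of $xy$ is a clique, so $P$ contains no third vertex of it. Thus $x$ has an inneighbour outside the tie and $y$ has an outneighbour outside the tie. That is, $x\in\{u_1,v_1\}$ and $y\in\{u_2,v_2\}$. There is no such cross arc, so Lemma~\ref{lem:sat} applies.

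\smallskip

(ii) Number the vertices by a function $h$ which increases along every arc of the backbone. Routes of variables come before $p_n$, and routes of clauses come after it. So $h$ increases along all arcs of $W_1$, except the arc $v_2u_1$ of each tie.

Let $H$ be a strong induced subdigraph with at least two vertices which contains no whole tie. We modify $h$ on every tie whose arc $v_2u_1$ is in $H$. For such a tie, let $u^-,u^+$ be the vertices just before and just after $U$ on its route, and define $v^-,v^+$ likewise. These four vertices lie in no tie. The only outneighbours of $u_1$ are $u_2$ and $v_1$, so $H$ contains exactly one of them.
\begin{itemize}
\item If $u_2\in V(H)$, give the value $h(u_1)$ to all of $u_1,u_2,v_2$. The arcs of $H$ with exactly one end in this triangle are among $u^-u_1$, $u_2u^+$ and $v_2v^+$.
\item If $v_1\in V(H)$, give the value $h(v_1)$ to all of $u_1,v_1,v_2$. The arcs of $H$ with exactly one end in this triangle are among $u^-u_1$, $v^-v_1$ and $v_2v^+$.
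\end{itemize}
In both cases, the new function increases along the three listed arcs. Hence it is constant on each of these triangles, and increases along all other arcs of $H$. As $H$ is strong, it is one of the triangles.

\smallskip

(iii) It suffices to cover the neighbourhood of each vertex other than a hub by two cliques. A vertex of a tie has only one neighbour outside its tie. The inneighbours of $p_k$ form a clique, and so do its outneighbours. The first or last vertex of a route has one neighbour on its route, and its other neighbours form a clique. All remaining vertices have two neighbours.
\end{proof}

The tie $T_2$ has $U=u_1u_2u_3$, $V=v_1v_2$, and the cross arcs
\[
v_2u_1,\quad v_2u_2,\quad u_3v_1,\quad u_3v_2.
\]

\begin{lemma}\label{lem:W2}
The wire $W_2=W(\varphi,T_2)$ has the following properties.
\begin{itemize}
\item[(i)] It is open if and only if $\varphi$ is satisfiable.
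\item[(ii)] Its induced directed cycles are pairwise disjoint triangles.
\item[(iii)] If $C$ is one of these triangles, then every vertex with an outneighbour in $C$ also has an inneighbour in $C$.
\end{itemize}
\end{lemma}

\begin{proof}
In $W_2$, the vertices $u_1$, $u_2$ and $v_1$ of a tie have unique outneighbours, namely $u_2$, $u_3$ and $v_2$. Moreover, $u_2$ is the unique inneighbour of $u_3$.

Let $P$ be an $(s,t)$-dipath or a directed cycle which uses a cross arc. If this arc is $v_2u_1$ or $v_2u_2$, then $P$ continues to $u_2$ and $u_3$. If it is $u_3v_1$ or $u_3v_2$, then $P$ comes from $u_2$ and contains $v_2$. In all cases, $P$ contains the vertices of the directed triangle $u_2u_3v_2u_2$. So if $P$ is induced, then it is this triangle.

This gives (i) by Lemma~\ref{lem:sat}. Since the backbone is acyclic, it also shows that the induced directed cycles are exactly these triangles, one in each tie. This gives (ii). Outside such a triangle, only $u_1$ and $v_1$ have an outneighbour in it. The arcs $v_2u_1$ and $u_3v_1$ give (iii).
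\end{proof}

\subsection{Components other than short cycles}

\begin{proposition}\label{prop:connected}
Suppose that a component $K$ of $F$ contains a directed cycle and is neither $\vec C_2$ nor $\vec C_3$. Then $F$ is strongly intractable.
\end{proposition}

\begin{proof}
Let $X$ be a strong component of $K$ with at least two vertices. In each case below we choose $W\in\{W_1,W_2\}$, depending only on $F$. We show that $F\langle W\rangle$ has an induced $F$-subdivision if and only if $\varphi$ is satisfiable.

If $\varphi$ is satisfiable, then $W$ is open and Lemma~\ref{lem:wire} provides the subdivision. So assume that $\varphi$ is unsatisfiable, and hence that $W$ is blocked. Suppose for a contradiction that $S$ is an induced $F$-subdivision in $F\langle W\rangle$. Let $X'$ be the subdivision of $X$ in $S$. It is a strong component of $S$, so by Lemma~\ref{lem:wire}~(iii) it is an induced subdigraph of one copy of $W$.

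\medskip

\noindent\underline{Case 1}: $X$ is a directed cycle and $X=K$.

We choose $W=W_2$. The cycle $X'$ has length at least $4$, which contradicts Lemma~\ref{lem:W2}~(ii).

\medskip

\noindent\underline{Case 2}: $X$ is a directed cycle and $X\neq K$.

Some arc of $F$ has exactly one end in $X$. Replacing $F$ by its converse from the start if necessary, we may assume that this arc enters $X$. We choose $W=W_2$. Some vertex $w$ of $S-X'$ has an outneighbour in $X'$. The cycle $X'$ avoids the source and the sink of its copy of $W$, so $w$ is in the same copy. By Lemma~\ref{lem:W2}~(iii), $w$ also has an inneighbour in $X'$. Since $S$ is induced, $X'$ is then not a strong component of $S$, a contradiction.

\medskip

\noindent\underline{Case 3}: $X$ has an induced subdigraph isomorphic to $T_1$.

We choose $W=W_2$. The two directed triangles of $T_1$ are subdivided into two distinct induced directed cycles of $X'$ with a common vertex. This contradicts Lemma~\ref{lem:W2}~(ii).

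\medskip

\noindent\underline{Case 4}: $X$ is not a directed cycle and has no induced subdigraph isomorphic to $T_1$.

We choose $W=W_1$. Since $X'$ is not a directed cycle, it contains a whole tie $T$ by Lemma~\ref{lem:W1}~(ii). The vertices of $T$ have at least three neighbours in $S$, so they are original. Hence the six arcs of $T$ are unsubdivided arcs of $X$. By the assumption of this case, $X$ has a further arc between two of these four vertices, and so it has a $2$-cycle on them.

This $2$-cycle is subdivided into an induced directed cycle of $X'$ with exactly two vertices in $T$. But by Lemma~\ref{lem:W1}~(ii), every induced directed cycle of $W_1$ is a triangle inside a tie. As the ties are disjoint, this is a contradiction.
\end{proof}

\subsection{A short cycle as a component}

In the remaining case, we let the short cycle choose the truth assignment. As in Kobayashi's reduction for two induced disjoint dipaths~\cite{Kob}, all arcs between the two parts of the construction go the same way. The additional point here is that no choice is left in the other part once the cycle is fixed.

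\begin{proposition}\label{prop:short}
Suppose that every component of $F$ which contains a directed cycle is $\vec C_2$ or $\vec C_3$, and let $Z$ be such a component. If $H=F-Z$ is not a spider forest, then $F$ is strongly intractable.
\end{proposition}

\begin{proof}
Let $Q$ be the oriented graph with layers $\{q\},\{x_1,\bar x_1\},\dots,\{x_n,\bar x_n\}$, in this cyclic order, and all arcs from each layer to the next. A directed cycle $C$ of $Q$ is induced and has exactly one vertex in each layer. Let $\tau_C$ be the assignment which makes its literals true. Every assignment arises in this way.

For $1\leq i\leq m$, let $Y_i$ contain one new vertex for each assignment of the variables of $c_i$ which satisfies $c_i$. Let $W$ be the wire with layers $\{s\},Y_1,\dots,Y_m,\{t\}$ and all arcs from each layer to the next. The oriented graph $D$ is obtained from the disjoint union of $Q$ and $H\langle W\rangle$ as follows. For each vertex $y$ in each copy of each $Y_i$, add an arc from $y$ to every literal of $Q$ that $y$ makes false.

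For a directed cycle $C$ of $Q$, let $D_C$ be obtained from $D$ by deleting $C$ and all its neighbours.

\begin{claim}\label{cl:select}
If $\tau_C$ satisfies $\varphi$, then $D_C$ is an $H$-subdivision. Otherwise $D_C$ is a spider forest.
\end{claim}

\begin{subproof}
Every vertex of $Q$ has a neighbour on $C$, so $D_C$ is an induced subdigraph of $H\langle W\rangle$. A vertex of $Y_i$ has no neighbour on $C$ exactly when it agrees with $\tau_C$. So each copy of $Y_i$ has one vertex in $D_C$ if $\tau_C$ satisfies $c_i$, and none otherwise.

If $\tau_C$ satisfies $\varphi$, then what remains of each copy of $W$ is an $(s,t)$-dipath. Otherwise it is such a dipath with at least one internal vertex deleted. In the latter case, each component of $D_C$ is a tree with at most one hub, and only a hub can be a node.
\end{subproof}

If $\varphi$ is satisfiable, choose $C$ so that $\tau_C$ satisfies it. As $C$ has length at least $3$, it is a subdivision of $Z$. Thus $C$ and $D_C$ form an induced $F$-subdivision.

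Conversely, let $S$ be an induced $F$-subdivision in $D$. Let $r\geq 1$ be the number of directed cycles of $F$. Then $r$ components of $S$ are directed cycles. No arc leaves $Q$, so each of them lies in $Q$ or in $H\langle W\rangle$. Since $W$ is acyclic, a directed cycle of $H\langle W\rangle$ contains all hubs of one of the $r-1$ directed cycles of $H$. Hence some component $C$ of $S$ is a directed cycle of $Q$.

Now $S-C$ is an induced subdigraph of $D_C$. It is an $H$-subdivision if $r=1$, and it contains a directed cycle if $r\geq 2$. So it is not a spider forest, and neither is $D_C$. By Claim~\ref{cl:select}, $\varphi$ is satisfiable.
\end{proof}

\section{Some strongly intractable acyclic digraphs}\label{sec:acyclic}

\subsection{Claw centres}

\begin{proposition}\label{prop:claw}
If $F$ has two claw centres in the same component, or a claw centre on a cycle of $UG(F)$, then $F$ is strongly intractable.
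\end{proposition}

\begin{proof}
If $\varphi$ is satisfiable, then $F\langle W_1\rangle$ has an induced $F$-subdivision. Conversely, let $S$ be such a subdivision. By Lemma~\ref{lem:W1}~(iii), its claw centres are hubs. So $S$ has two hubs in one component, or a hub on a cycle of $UG(S)$. All arcs at a hub are links, so (i) or (ii) of Lemma~\ref{lem:wire} fails. Thus $W_1$ is open and $\varphi$ is satisfiable.
\end{proof}

In particular, if $UG(F)$ has no triangle, then $F$ is strongly intractable unless every component of $UG(F)$ is a path, a cycle or a subdivided star.

\subsection{Looms}

Paths and cycles have no local feature that a gadget could exclude. We therefore need gadgets in which long induced paths are globally restricted. Bonnet and Chang~\cite{BC} arranged vertices in rows and columns, each column inducing a complete bipartite graph, to show that {\sc Max Independent Set} stays NP-hard when a grid is excluded as an induced minor. Their graphs are called loom grids in~\cite{CMPR}. We use the same arrangement, with directed rows joined end to end.

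A {\it full row} has vertices $(j,\sigma)$ for $1\leq j\leq n$ and $\sigma\in\{0,1\}$. We call $j$ the {\it position} and $\sigma$ the {\it value} of the vertex. For a literal $\ell$ of the variable $x_j$, an {\it $\ell$-row} is a full row without the vertex $(j,\sigma)$ for which $x_j=\sigma$ makes $\ell$ false.

A {\it forward row from $p$ to $p'$} has all arcs from $p$ to position $1$, from position $j$ to position $j+1$ for $j<n$, and from position $n$ to $p'$. A {\it backward row} is defined in the same way with the order of the positions reversed. The vertices $p$ and $p'$ are the {\it junctions} of the row, and do not belong to it.

The {\it folded loom} has junctions $s,t,y_1,z_1,\dots,y_m,z_m$ and the following disjoint rows:
\begin{itemize}
\item a full forward row from $s$ to $t$;
\item a forward $\ell$-row from $y_i$ to $z_i$, for each $i$ and each literal $\ell$ of $c_i$;
\item a full backward row from $z_i$ to $y_{i+1}$, for each $i<m$.
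\end{itemize}
The {\it spiral loom} has no backward rows. Instead, $z_i$ is identified with $y_{i+1}$ for each $i<m$. In both looms, {\it column $j$} is the set of vertices of position $j$ in all rows. Inside each column we add the {\it column arcs}, from every vertex of value $0$ to every vertex of value $1$. We set $s'=y_1$ and $t'=z_m$.

Let $ab$ and $a'b'$ be two arcs of an oriented graph $F$. To {\it insert} a loom at these arcs is to delete them, add the loom, and add the arcs $as$, $tb$, $a's'$ and $t'b'$. This is how instances of $2$-linkage are attached to $F$ in~\cite{BHM,HMM} for subdivisions that need not be induced. Let $D$ be the resulting oriented graph.

If $\varphi$ has a satisfying assignment $\tau$, then $D$ has an induced $F$-subdivision. Indeed, keep the full rows and the row of one true literal of each clause. In these rows, keep only the vertices $(j,\tau(x_j))$. Together with the junctions, they induce the disjoint union of an $(s,t)$-dipath and an $(s',t')$-dipath.

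For the converse we use the next lemma. Given an induced subdigraph $S$ of $D$, a column is {\it active} if $S$ has vertices of both values in it.

\begin{lemma}\label{lem:loom}
Let $S$ be an induced oriented path of $D$, or an induced oriented cycle of length at least $5$.
\begin{itemize}
\item[(i)] $S$ meets each active column in a subpath with two or three vertices.
\item[(ii)] No turn of $S$ lies in an inactive column. If we follow $S$ from a junction into a row, then we advance along this row until we reach an active column, the other junction, or an end of $S$.
\item[(iii)] Suppose that a junction $p$ is a turn of $S$. Then either $S$ is a cycle with at most four turns, or $S$ is a path with an end in the loom and $p$ is its first or last turn.
\item[(iv)] Suppose that $S$ contains $s'$, and has no active column, no end in the loom, and no turn at a junction. Then $\varphi$ is satisfiable.
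\end{itemize}
\end{lemma}

\begin{proof}
(i) The intersection induces a complete bipartite graph with both sides non-empty. It has maximum degree at most $2$ and is not a $4$-cycle.

(ii) Two inneighbours of a vertex that lie in the same row and the same column are adjacent, and the same holds for outneighbours. Since $S$ has no triangle, it cannot contain all three vertices. A vertex of $S$ in an inactive column meets no column arc of $S$. So in $S$ it has at most one inneighbour and at most one outneighbour, and these precede and follow it along its row.

(iii) The only arc entering $s$ or $s'$ comes from $F$, and the only arc leaving $t$ or $t'$ goes to $F$. So both arcs of $S$ at $p$ lead into rows. These rows are distinct, as in (ii). Both leave $p$ or both enter $p$, so they are rows of two literals of the same clause.

Follow $S$ from $p$ along both rows as in (ii). If we reach an end of $S$ in an inactive column, then the second alternative holds. Otherwise, since the two rows meet the columns in the same order, we reach the same active column or the same junction on both sides. By (i), this closes a cycle, which must be $S$. It has at most three turns besides $p$.

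(iv) By (ii), every vertex of $S$ in the loom has exactly one outneighbour in $S$, and $S$ has no column arc. Following outneighbours from $s'$, we therefore pass through a whole $\ell$-row for some literal $\ell$ of each clause. Give $x_j$ the common value of the vertices of $S$ in column $j$. By the definition of an $\ell$-row, all these literals are true.
\end{proof}

\subsection{Oriented cycles}

\begin{proposition}\label{prop:cycle}
Every oriented cycle $F$ with $k\geq 10$ blocks is strongly intractable.
\end{proposition}

\begin{proof}
Delete two arcs of $F$ so as to obtain two paths, one of which contains exactly five turns of $F$. Since five is odd, the two arcs $ab$ and $a'b'$ have their tails in the same path $M$ and their heads in the other path $M'$. Each of $M$ and $M'$ contains at most $k-5$ turns of $F$. Let $D$ be obtained by inserting the folded loom at these arcs. Let $S$ be an induced $F$-subdivision in $D$. We have to show that $\varphi$ is satisfiable.

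The vertices of $F$ have the same indegree and outdegree in $D$ as in $F$. So $S$ either avoids $M$, or contains $M$ together with $s$ and $s'$. The same holds for $M'$, $t$ and $t'$. Moreover, a turn of $S$ outside the loom is a turn of $F$. By Lemma~\ref{lem:loom}, no junction is a turn of $S$. All turns of $S$ in the loom thus lie in active columns, at most three in each.

Deleting column $j$ splits $D$ into two parts with no arc between them. One consists of $M$, $s$, the $y_i$ and the earlier columns. The other consists of $M'$, $t$, the $z_i$ and the later columns. If column $j$ is active, then the rest of $S$ is connected by Lemma~\ref{lem:loom}~(i), and so lies in one part. It follows that there are at most two active columns. There is at most one if $S$ contains $M$ or $M'$, and none if it contains both.

If $S$ contains neither $M$ nor $M'$, then it has at most $6$ turns. If it contains exactly one, then it has at most $(k-5)+3$ turns. But $S$ has $k$ turns. So it contains both, no column is active, and Lemma~\ref{lem:loom}~(iv) applies.
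\end{proof}

\subsection{Oriented paths}

\begin{proposition}\label{prop:path}
Every oriented path $F$ with $k\geq 17$ deep turns is strongly intractable.
\end{proposition}

\begin{proof}
Draw $F$ from left to right, and let $d_1,\dots,d_k$ be its deep turns in this order. At a turn, one arc points left and the other points right. Let $ab$ be the arc at $d_6$ pointing left, and let $a'b'$ be the arc at $d_{k-5}$ pointing right. Deleting them leaves three paths $A$, $M$ and $B$, with $b$ in $A$, with $a,a'$ in $M$, and with $b'$ in $B$. They contain $d_1,\dots,d_5$, then $d_7,\dots,d_{k-6}$, and then $d_{k-4},\dots,d_k$, respectively. So each contains at least five deep turns of $F$.

Let $D$ be obtained by inserting the spiral loom at $ab$ and $a'b'$. Let $S$ be an induced $F$-subdivision in $D$. It has at least $k$ deep turns. We have to show that $\varphi$ is satisfiable.

\begin{claim}\label{cl:outside}
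Every deep turn of $S$ outside the loom is a deep turn of $F$.
\end{claim}

\begin{subproof}
Such a vertex $v$ is a turn of $F$, because the vertices of $F$ keep their indegree and outdegree in $D$. If it is not deep in $F$, then it is an end of a block of $F$ of length one. This block is neither $ab$ nor $a'b'$, since these arcs lie in longer blocks. Its other end is a source or a sink of $F$, and hence of $D$. So it is also a block of $S$, a contradiction.
\end{subproof}

Call the components of the intersection of $S$ with the loom {\it segments}. Each of $A$ and $B$ is joined to the rest of $D$ by a single arc, so two consecutive segments can only be joined through $M$. Hence there are at most two segments. If there are two, then they start at $s$ and $s'$.

\begin{claim}\label{cl:two}
If there are two segments and some column is active, then one of the segments contains an end of $S$ and meets no active column.
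\end{claim}

\begin{subproof}
Let column $j$ be the first active column. Follow the two segments from $s$ and $s'$. By Lemma~\ref{lem:loom}~(ii), each of them either reaches an end of $S$ before column $j$, or reaches column $j$. By Lemma~\ref{lem:loom}~(i), they cannot both meet this column.
\end{subproof}

\begin{claim}\label{cl:inside}
At most four deep turns of $S$ lie in the loom.
\end{claim}

\begin{subproof}
By Lemma~\ref{lem:loom}, at most two turns are junctions, and all other turns in the loom lie in active columns. An active column contains at most one deep turn. Indeed, it has no dipath of length $2$, so if $S$ has three vertices in it, then the middle one is a turn. Thus if the column contains two turns, each of its turns is adjacent to another turn and is not deep. It remains to show that at most two active columns contain a deep turn.

By Claim~\ref{cl:two}, only one segment $R$ meets active columns. Give each vertex of $R$ an integer {\it height}, so that the ends of a column arc have equal height, and the head of any other arc is one higher than its tail. This is possible since $R$ is a path. All rows are forward, so after adding a constant we may assume that, modulo $n+1$, the height is $0$ at junctions and $j$ in column $j$.

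Let $I$ be the intersection of $S$ with an active column. It is a subpath of $R$ of constant height $\eta$, and no other vertex of $R$ has height $\eta$. Suppose that $\eta$ is neither the minimum nor the maximum height. Then $R-I$ has two components, one entirely below $\eta$ and one entirely above. Traverse $R$ from the former to the latter. The arcs just before and just after $I$ are both traversed forwards.

At each turn in $I$, one of the two blocks is traversed backwards. This block lies between those two arcs, so it lies in $I$, and so it has length one. Hence $I$ contains no deep turn. Deep turns in active columns can therefore occur only at the minimum and maximum heights, that is, in at most two columns.
\end{subproof}

If $S$ avoided one of $A$, $M$ and $B$, then it would have at most $(k-5)+4$ deep turns by Claims~\ref{cl:outside} and~\ref{cl:inside}. So $S$ meets all three. It then has one end in $A$ and the other in $B$. Consequently it contains all of $M$, as well as $s$ and $s'$, and it has two segments. Since no end of $S$ is in the loom, Claim~\ref{cl:two} shows that no column is active. For the same reason, Lemma~\ref{lem:loom}~(iii) shows that no junction is a turn. By Lemma~\ref{lem:loom}~(iv), $\varphi$ is satisfiable.
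\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:cyclic} and~\ref{thm:acyclic}}\label{sec:classify}

Theorem~\ref{thm:acyclic} follows from Propositions~\ref{prop:claw}, \ref{prop:cycle} and~\ref{prop:path}, together with Theorem~\ref{thm:BHT}~(iv).

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Let $F$ contain a directed cycle. By Proposition~\ref{prop:connected}, we may assume that every component containing a directed cycle is $\vec C_2$ or $\vec C_3$. Let $Z$ be one of them. If $F-Z$ is a spider forest, then the problem is polynomial-time solvable on oriented graphs by Theorem~\ref{thm:BHT}~(i) and~(ii). Otherwise $F$ is strongly intractable by Proposition~\ref{prop:short}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The polynomial case is Theorem~\ref{thm:BHT}~(i). So assume that $F$ is not the disjoint union of a spider forest and at most one $\vec C_2$.

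\medskip

\noindent\underline{Case 1}: $F$ has no $2$-cycle. Then $F$ is an oriented graph and not a spider forest. It is intractable by Theorem~\ref{thm:BHT}~(iii).

\medskip

\noindent\underline{Case 2}: $F$ has a $2$-cycle. If $F$ were the disjoint union of a spider forest and one directed cycle, then this cycle would be the $2$-cycle, contrary to our assumption. By Theorem~\ref{thm:cyclic}, $F$ is strongly intractable, and therefore intractable.
\end{proof}

\end{document}
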